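\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tw}[2]{2^{\uparrow #1}(#2)}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\len}{\mathrm{len}}
\newcommand{\vars}{\mathrm{vars}}
\newcommand{\fool}{\mathrm{fool}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Bit}{\mathrm{Bit}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\FL}{\mathrm{FL}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\NEXP}{\textsc{NExpTime}}

\begin{document}

\title{The Price of Separateness\\ --- \\ Tight Succinctness Gaps and the Complexity\\ of Separated First-Order Fragments}
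\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voigt studied nine extensions of decidable first-order fragments that are based on separateness of variables, and proved three non-elementary succinctness gaps. We show that all nine gaps are non-elementary and determine the height of the tower of exponentials in each case. For sentences with $q$ quantifiers, the height is exactly $\fl{q/2}$ for five fragments, exactly $\fl{(q-1)/2}$ for the separated two-variable fragment, and at most one less than the latter for guarded negation. For the separated Ackermann fragment it is $\sqrt{2q}+O(1)$. The separated G\"odel--Kalm\'ar--Sch\"utte fragment turns out to be strictly more expressive than its base. It can be translated using auxiliary unary predicates, and the optimal height is then $2\sqrt q+O(1)$. We also prove that satisfiability is 2-\NEXP-complete for the separated Ackermann fragment. It is \Tower-complete for that fragment with equality, and for the separated G\"odel--Kalm\'ar--Sch\"utte, guarded, loosely guarded, guarded-negation, and two-variable fragments.
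\end{abstract}

\section{Introduction}

Work on the classical decision problem has produced many decidable fragments of first-order logic~\cite{BGG}. Sturm, Voigt, and Weidenbach~\cite{SVW} found a way of enlarging such a fragment: its syntactic restrictions may be waived for variables that do not meet in atoms.

\begin{definition}[Separateness]
Disjoint sets $X,Y$ of variables are \emph{separated} in a formula if none of its atoms contains both a variable from $X$ and a variable from $Y$.
\end{definition}

Voigt~\cite{V19} applied this idea to prefix classes, guarded logics, two-variable logic, and the fluted fragment. He established decidability by translating each extension back into its base, and gave lower bounds on the length of the translations. These bounds range from non-elementary to conditionally super-polynomial. Whether the gap for the extension of the Ackermann fragment is non-elementary had been asked in~\cite{V17b}.

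In the present paper we determine the cost of all these translations. We measure it by the \emph{height} $h(q)$, the number of exponentials needed for translating sentences with $q$ quantifiers (Definition~\ref{def:height}). Table~\ref{tab} lists the results. The fragments are defined in the sections indicated there.

\begin{table}[ht]
\caption{Heights for $q\ge3$, and complexity of satisfiability. The translation of SGKS uses auxiliary unary predicates. The entries marked $*$ are known from~\cite{V17a,PST}.}\label{tab}
\centering\small\medskip
\begin{tabular}{lllllc}
Fragment & Base & Gap in~\cite{V19} & Height $h(q)$ & Satisfiability & Section\\\hline
SF, SBSR & BSR & non-elementary & $\fl{q/2}$ & non-elementary$^*$ & \ref{sec:bsr}\\
SAF & AF & conditional & $\sqrt{2q}+O(1)$ & 2-\NEXP-complete & \ref{sec:saf}\\
SGKS & GKS & exponential & $2\sqrt q+O(1)$ & \Tower-complete & \ref{sec:gks}\\
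SGF, SLGF & GF, LGF & non-elementary & $\fl{q/2}$ & \Tower-complete & \ref{sec:gf}\\
SGNFO & GNFO & non-elementary & $q/2-1$ ($q$ even) & \Tower-complete & \ref{sec:gn}\\
SFO$^2$ & FO$^2$ & exponential & $\fl{(q-1)/2}$ & \Tower-complete & \ref{sec:two}\\
SFL & FL & none & $\fl{q/2}$ & non-elementary$^*$ & \ref{sec:fl}
\end{tabular}
\end{table}

To see where the heights come from, consider $\forall x\exists y.\bigwedge_t(P_t(x)\leftrightarrow Q_t(y))$. We can shift $\exists y$ inwards after a case distinction over the subformulas that contain $y$, or after one over those that do not. If we always take the cheaper option, a further exponential arises only when \emph{both} collections are already large. Hence each exponential takes two quantifiers. In SAF and SGKS existential quantifiers can be shifted at almost no cost, and a universal quantifier can cause the $k$-th exponential only if about $k$ variables are attached to it. This accounts for the square roots.

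Our contributions are the following.
\begin{enumerate}
\item[(1)] We prove unconditional non-elementary gaps for SAF, SGKS, SFO$^2$, and SFL. For all nine fragments we give upper and lower bounds on the height that differ by at most an additive constant. For six they coincide.
\item[(2)] We determine the complexity of satisfiability for SAF with and without equality, and for SGKS, SGF, SLGF, SGNFO, and SFO$^2$.
\item[(3)] We correct two statements in the literature. Contrary to Theorem~6.6 of~\cite{V19}, some SGKS sentences have no GKS equivalent, although decidability is unaffected. Moreover, the \NEXP\ bound for Maslov's class $\overline{\mathrm K}$ does not extend to SAF as stated in~\cite{FKM}.
\end{enumerate}

Our witnessing sentences compare iterated sets. This idea descends from Stockmeyer's nested counters~\cite{Sto}, and it is used in~\cite{DGKS,HV,V17a,V19}. G\"oller, Jung, and Lohrey~\cite{GJL} prove related lower bounds for Feferman--Vaught decompositions. They also show that the complexity of the product modal logic $\mathbf K\times\mathbf K$ is governed by the smaller of two modal ranks, which resembles our choice of the cheaper case distinction. Fooling sets are a standard tool in communication complexity~\cite{KN}.

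\section{Preliminaries}

\subsubsection*{Syntax and Semantics}
Vocabularies are relational, $\approx$ denotes equality, and the constants $\top,\bot$ are admitted. The length $\len(\varphi)$ counts symbols after expanding $\to$ and $\leftrightarrow$. A block $Q\bar v$ counts as $|\bar v|$ quantifiers. Distinct quantifiers bind distinct variables, except in two-variable and fluted formulas. A formula is \emph{existential} if its negation normal form contains no $\forall$. We write $\cA\sqcup\cB$ for the disjoint union of structures.

\begin{lemma}[Flags]\label{lem:flag}
Suppose $\beta_1,\dots,\beta_s$ occur positively in $\chi(\beta_1,\dots,\beta_s)$, and none of their free variables is bound in $\chi$. There are quantifier-free formulas $f_i$ of length $O(\len(\beta_i))$ in fresh variables $\bar w$ such that $\chi(\beta_1,\dots,\beta_s)$ is equivalent to
$\exists\bar w.\,\chi(f_1,\dots,f_s)\wedge\bigwedge_i(f_i\to\beta_i)$.
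Equality occurs in $f_i$ only if it occurs in $\beta_i$.
\end{lemma}
\begin{proof}
By monotonicity, it suffices that $f_i$ can always be given the truth value of $\beta_i$. Obtain $\beta_i^0$ from $\beta_i$ by deleting all quantifiers and replacing all variables with one fresh variable. Let $f_i:=\beta_i^0\leftrightarrow\bigwedge_R(R(\bar w_{i,R})\leftrightarrow R(\bar w'_{i,R}))$, where $R$ ranges over the predicates of $\beta_i$, including $\approx$ if it occurs. If each $R$ is empty or full, then $f_i$, $\beta_i^0$, and $\beta_i$ have the same value. Otherwise the conjunction can take either value, and so can $f_i$.
\end{proof}

\subsubsection*{Additional Notation}
Let $\tw0m:=m$ and $\tw{k+1}m:=2^{\tw km}$. For positive integers $a,e_0,e_1,\dots$, induction using $2a\le2^a$ shows that
\begin{equation}\label{eq:tower}
e_{k+1}\le2^{ae_k}\text{ for all }k\quad\text{implies}\quad 2ae_k\le\tw k{2ae_0}\text{ for all }k.
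\end{equation}
\Tower\ is the class of problems decidable in time $\tw{e(n)}1$ for some elementary $e$. Hardness for it refers to elementary reductions~\cite{Sch}. Satisfiability for every base fragment, and for AF with equality, lies in \Tower~\cite{BGG,Gra,BCS,GKV,PST}.

\begin{definition}[Height]\label{def:height}
A \emph{translation} of a sentence from a separated fragment $F$ is an equivalent sentence of the base fragment over the same vocabulary. The \emph{height} $h_F(q)$ is the least $h$ for which there is a polynomial $p$ such that every $\varphi\in F$ with at most $q$ quantifiers has a translation of length at most $\tw h{p(\len(\varphi))}$.
\end{definition}
We assume $q\ge3$ throughout. All constants hidden in $O(\cdot)$ are absolute.

\section{Tools for Upper and Lower Bounds}

\subsection{Shifting Quantifiers Economically}\label{sec:shift}

Consider a sentence built from literals by $\wedge$, $\vee$, and \emph{quantifications} $\exists\bar v(\gamma\wedge\chi)$ and $\forall\bar v(\gamma\to\chi)$. Here $\gamma$ is a guard, or else $\gamma=\top$ and $\bar v$ is a single variable. Fix $d\in\{0,1\}$.

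We turn every subformula $\chi$ into an equivalent formula $\chi^\sharp$, which is a $\wedge$-$\vee$-combination of $\top$, $\bot$, and \emph{basic formulas}. The basic formulas are divided into \emph{batches}, and copies in different batches count as different formulas. Each batch $b$ has a \emph{level} and a set $V(b)$ of free variables of $\chi$ that includes the free variables of its members.
\begin{enumerate}
\item[(S1)] A literal is basic and forms a batch of level $0$. The set $V(b)$ consists of its variables.
\item[(S2)] The operation $\sharp$ commutes with $\wedge$ and $\vee$. The batches of both operands are kept.
\item[(S3)] In a quantification with at most $d$ free variables, replace $\chi$ with $\chi^\sharp$. The result is basic and forms a single batch of level $0$. The set $V(b)$ consists of its free variables.
\item[(S4)] For any other quantification $\exists\bar v(\gamma\wedge\chi)$, call a batch $b$ of $\chi$ \emph{inner} if $V(b)$ meets $\bar v$, and \emph{outer} otherwise. Let $I$ and $J$ collect the members of inner and outer batches, and let $i$ and $j$ be the respective maximal levels ($0$ if there is no such batch). For $S\subseteq I$, obtain $\chi^\sharp_I[S]$ by substituting $\top$ for the members of $S$ and $\bot$ for those of $I\setminus S$. Define $\chi^\sharp_J[S]$ likewise. By monotonicity, the quantification is equivalent to both
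\[
\bigvee_{S\subseteq I}\Bigl(\exists\bar v\bigl(\gamma\wedge{\textstyle\bigwedge} S\bigr)\Bigr)\wedge\chi^\sharp_I[S]
\qquad\text{and}\qquad
\bigvee_{S\subseteq J}\Bigl(\exists\bar v\bigl(\gamma\wedge\chi^\sharp_J[S]\bigr)\Bigr)\wedge{\textstyle\bigwedge} S .
\]
Take the first formula if $i\le j$, and the second otherwise. Its displayed subformulas $\exists\bar v(\dots)$ form a new batch of level $\min(i,j)+1$, which replaces the inner batches. Its variable set is the union of $\vars(\gamma)$ and the inner sets $V(b)$, minus $\bar v$. Universal quantifications are treated dually.
\end{enumerate}
Notice that the new basic formulas in (S4) are built from $\gamma$ and members of inner batches only.

\begin{lemma}\label{lem:shift}
If $\varphi$ has length $\ell$ and at most $q$ quantifiers, then $\len(\varphi^\sharp)\le\tw H{O(\ell^2)}$ for $H:=\fl{(q-d)/2}$.
\end{lemma}
\begin{proof}
To a batch created by (S4) we charge the current quantification and everything charged to the inner batches. Nothing is charged to batches of level $0$. By induction, a batch of level $h$ is charged at least $h$ quantifications, and distinct batches of one subformula have disjoint charges.

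Suppose (S4) creates level $h$. Then $i,j\ge h-1$, so at least $2(h-1)$ quantifications lie inside the current one. At least $d+1$ further quantifiers bind its free variables. Hence $q\ge2(h-1)+1+(d+1)$, that is, $h\le H$.

A subformula has at most $\ell$ batches. So a batch of level $h$ has at most $N_h$ members, where $N_0:=1$ and $N_{h+1}:=2^{\ell N_h}$. Every basic formula occurs in $\chi^\sharp$, so each step multiplies the length by at most $O(\ell N_H)$. There are at most $\ell$ steps, which gives $\len(\varphi^\sharp)\le2^{aN_{H-1}}$ for some $a=O(\ell^2)$ with $a\ge\ell$. Now apply~\eqref{eq:tower}.
\end{proof}

\subsection{A Family of Witnessing Sentences}\label{sec:witness}

Fix $n\ge0$ and $m\ge1$. Let $F_0$ be the power set of $\{1,\dots,m\}$ and $F_{k+1}$ the power set of $F_k$. Thus $|F_n|=\tw{n+1}m$. The structure $\cH$ has the disjoint union of $F_0,\dots,F_n$ as its domain, and
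\[
L_k=F_k,\quad P_t=\{S\in F_0\mid t\in S\},\quad D=\bigcup_{k<n}F_{k+1}\times F_k,\quad E=\{(S,T)\in D\mid T\in S\}.
\]
Let $r\in\{1,2,\infty\}$. We define formulas $\Eq^r_{n,k}(v_1,\dots,v_s)$ with $s=s_k:=2+\fl{(n-k)/r}$ arguments, where $s_k=2$ if $r=\infty$. We use the abbreviations
\[
\Bit(v,w):=\bigwedge_{t\le m}\bigl(P_t(v)\leftrightarrow P_t(w)\bigr),\qquad
\Link:=\bigwedge_{i\le s}\Bigl(D(v_i,w_i)\wedge\bigl(E(v_i,w_i)\leftrightarrow E(v_1,w_1)\bigr)\Bigr).
\]
Put $\Eq^r_{n,0}:=\bigwedge_{i\le s}\Bit(v_i,v_1)$. For $k>0$, let $\Eq^r_{n,k}$ be
\begin{align*}
&\forall w_s\Bigl(D(v_s,w_s)\to\exists w_1\dots w_{s-1}\bigl(\Link\wedge\Eq^r_{n,k-1}(\bar w)\bigr)\Bigr)&&\text{if }s_{k-1}=s_k,\\
&\forall x\Bigl(L_{k-1}(x)\to\exists w_1\dots w_s\bigl({\textstyle\bigwedge_i}L_{k-1}(w_i)\wedge\Link\wedge\Eq^r_{n,k-1}(\bar w,x)\bigr)\Bigr)&&\text{otherwise.}
\end{align*}
We write $\Eq^r_n$ for the binary formula $\Eq^r_{n,n}$.

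\begin{lemma}\label{lem:eq}
In a disjoint union of copies of $\cH$, elements $a_1,\dots,a_s$ of $L_k$ satisfy $\Eq^r_{n,k}$ if and only if they are copies of the same set.
\end{lemma}
\begin{proof}
We use induction on $k$, and the case $k=0$ is clear. The universal quantifier ranges over copies of all $T\in F_{k-1}$. By the induction hypothesis and the atoms $D(v_i,w_i)$, the only possible value of $w_i$ is the copy of $T$ that lies in the same copy of $\cH$ as $a_i$. These values succeed exactly if $T$ belongs to all of the sets $a_i$ or to none.
\end{proof}
The proof is unaffected if we duplicate elements of $F_n$, or add elements that occur neither in $D$ nor in any $L_k$. Our witnesses are
\[
\varphi^r_{n,m}:=\forall x\bigl(C(x)\to\exists y(C'(y)\wedge\Eq^r_n(y,x))\bigr).
\]
The variables that serve as $i$-th arguments of the formulas $\Eq^r_{n,k}$ form the \emph{$i$-th chain}. Distinct chains are separated. The first chain is existential. Every other chain consists of at most $r$ universal variables followed by existential ones. The sentence $\varphi^\infty_{n,m}$ has $2n+2$ quantifiers and length $O(n+m)$. For $r\in\{1,2\}$ the length is $O((n+1)(n+m))$, and the number of quantifiers is
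\begin{equation}\label{eq:count}
\sum_{k\le n}s_k\le\frac{(n+1)(n+4r)}{2r}\le\frac{(n+5)^2}{2r}.
\end{equation}

\begin{definition}[Fooling family]
Let $\varphi$ be a sentence with unary and binary predicates. Pairs $(\cA_i,\cB_i)$ of structures form a \emph{fooling family} for $\varphi$ if the structures $\cM_{ij}:=\cA_i\sqcup\cB_j$ have the following property: all $\cM_{ii}$ satisfy $\varphi$, but for $i\ne j$ at least one of $\cM_{ij},\cM_{ji}$ does not. Let $\fool(\varphi)$ be the supremum of the sizes of such families.
\end{definition}

\begin{lemma}\label{lem:fool}
$\fool(\varphi^r_{n,m})\ge\tw{n+2}m$.
\end{lemma}
\begin{proof}
For $X\subseteq F_n$, expand $\cH$ to $\cA_X$ by $C=X$, $C'=\emptyset$, and to $\cB_X$ by $C=\emptyset$, $C'=X$. By Lemma~\ref{lem:eq}, $\cA_X\sqcup\cB_{X'}$ is a model if and only if $X\subseteq X'$.
\end{proof}

For fixed $n$ our witnesses have length linear in $m$. To prove that a height is at least $t$, it therefore suffices to show that their translations have length $\Omega(\tw tm)$.

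\subsection{A Hard Promise Problem}

\begin{lemma}\label{lem:promise}
Suppose we are given $n,m\ge1$ in unary and an equality-free sentence $\theta$ with binary predicates that either is unsatisfiable or has a model with domain $F_n$. Deciding which case holds is \Tower-hard. For $n=1$ it is 2-\NEXP-hard under polynomial-time reductions.
\end{lemma}
\begin{proof}
We use the classical encoding of computations, cf.~\cite{BGG}. Take a nondeterministic machine all of whose runs on $w$ halt within $T$ steps, and let halting configurations repeat forever. The sentence $\theta$ posits a start element, a relation $S$ with $\forall x\exists y.\,S(x,y)$, and a unique cell content for every pair of a time and a position. It requires that the first row is the initial configuration, that all local windows along $S$ are legal, and that no rejecting state occurs. Unary predicates are simulated on the diagonal.

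In any model, an infinite $S$-path from the start element yields an accepting run. Conversely, an accepting run yields a model on $\{0,\dots,T+|w|+3\}$, in which $S$ is the successor relation with a loop on the last element. As $\theta$ has no equality, duplicating elements gives models of all larger sizes. It remains to choose $n,m$ with $\tw{n+1}m\ge T+|w|+4$.
\end{proof}

\section{The Separated Bernays--Sch\"onfinkel--Ramsey Fragment}\label{sec:bsr}

BSR consists of the $\exists^*\forall^*$ sentences with equality. A prenex sentence $\forall\bar x_1\exists\bar y_1\dots\forall\bar x_k\exists\bar y_k.\,\psi$ belongs to SBSR if its universal variables can be partitioned into sets $X_1,X_2,\dots$ with $\bar x_i\subseteq X_1\cup\dots\cup X_i$, such that each atom takes its variables from one of the sets $Z_j:=\bar y_1\cup\dots\cup\bar y_{j-1}\cup X_j$. The separated fragment SF is the special case in which $\bar x_1$ is empty and all universal variables lie in $X_2$. Tight bounds in terms of quantifier alternations are known~\cite{V17a,V19}, and the lower bound below follows the argument given there.

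\begin{theorem}
$h_{\mathrm{SF}}(q)=h_{\mathrm{SBSR}}(q)=\fl{q/2}$.
\end{theorem}
\begin{proof}
Delete vacuous quantifiers and apply Section~\ref{sec:shift} with $d=0$. Rule (S3) then concerns only the first quantifier. Until it is reached, we maintain two invariants. No basic formula has $\exists$ in the scope of $\forall$. If $V(b)$ meets $X_j$, then $V(b)\subseteq Z_j$ and the members of $b$ contain no $\exists$.

Universal steps clearly preserve both. Consider $\exists y$ with $y\in\bar y_i$. If an inner $V(b)$ met $X_j$, then $j>i$. But in that case all variables of $X_j$ have already been bound. So the variable set of the new batch contains no universal variable.

If the first quantifier is universal, the basic formulas containing $\exists$ are sentences, and Lemma~\ref{lem:flag} moves them out of its scope. Prenexing now gives a BSR sentence, whose length is bounded by Lemma~\ref{lem:shift}.

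For the lower bound let $n:=\fl{q/2}-1$. The prenex form of $\varphi^\infty_{n,m}$ lies in SF. Its model $\cA_{F_n}\sqcup\cB_{F_n}$ ceases to be a model when any element of $C'$ is deleted. A BSR sentence stays true in every substructure that contains its existential witnesses. Hence a translation has at least $|F_n|=\tw{n+1}m$ quantifiers.
\end{proof}

\section{The Separated Ackermann Fragment (SAF)}\label{sec:saf}

The Ackermann fragment AF consists of the equality-free $\exists^*\forall\exists^*$ sentences. The following definition restates Definitions~5.1 and~6.1 of~\cite{V19} in a common form.

\begin{definition}[SAF and SGKS]\label{def:grouped}
A prenex sentence is \emph{$r$-grouped} if its variables can be partitioned into a set $Y$ of existential variables and \emph{groups} $G_1,G_2,\dots$ as follows.
(a)~In prefix order, each group consists of between one and $r$ universal variables, followed by any number of existential ones.
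(b)~Each atom takes its variables either from $Y$, or from one group and its \emph{parameters}. These are the variables of $Y$ that precede the whole group.
SAF and SGKS consist of the equality-free $1$-grouped and $2$-grouped sentences, respectively.
\end{definition}
We identify a sentence with the prenex form obtained by extracting the quantifiers of its negation normal form from left to right. Then $\varphi^r_{n,m}$ is $r$-grouped: the first chain is $Y$, and the other chains are the groups.

\subsection{Translation of SAF into AF: Upper and Lower Bounds}

\begin{lemma}\label{lem:grouped}
Let $r\in\{1,2\}$. Every $r$-grouped sentence of length $\ell$ with $q$ quantifiers is equivalent to a sentence $\exists\bar z.\,\chi$ of length at most $\tw{\fl{\sqrt{2rq}}+3}{O(\ell)}$, where $\chi$ is a $\wedge$-$\vee$-combination of literals and formulas $\forall x.\,\varepsilon$. Each $\varepsilon$ is existential or, if $r=2$, a $\wedge$-$\vee$-combination of formulas $\forall x'.\,\varepsilon'$ with existential $\varepsilon'$.
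\end{lemma}
\begin{proof}
We process the prefix from right to left. A group is \emph{active} until its first variable has been processed. We maintain a set $T_0$ of formulas whose free variables lie in $Y$. For each active $G_j$ we maintain a set $T_j$ of formulas over $G_j$ and its parameters. The processed part of the sentence is kept as a disjunction of \emph{products}, which are conjunctions of one member from each of these sets. Initially $T_j$ consists of the complete conjunctions of literals over the corresponding atoms.

An existential quantifier distributes over the disjunction. Its variable occurs in only one $T_j$, and we prefix it to all members of that set. This includes the case $y\in Y$, because an active group starts to the left of $y$ and so does not have $y$ as a parameter.

For a universal $x\in G_j$, first identify equivalent members of $T_j$. Write the disjunction as $\bigvee_{\beta\in T_j}\beta\wedge\rho_\beta$, where $x$ does not occur in $\rho_\beta$. Its universal quantification is equivalent to
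\[
\bigvee_{\emptyset\ne S\subseteq T_j}\Bigl(\forall x.\,{\textstyle\bigvee}S\Bigr)\wedge\bigwedge_{\beta\in S}\rho_\beta .
\]
Multiplying out restores the required shape. The new $T_j$ consists of the formulas $\forall x.\bigvee S$, and every other $T_i$ is replaced with the conjunctions of at most $|T_j|$ of its members. If $x$ is the first variable of $G_j$, we merge $T_j$ into $T_0$ by taking pairwise conjunctions. At the end we have a disjunction of members of $T_0$, and we extract its $Y$-quantifiers.

The \emph{cost} $\tau$ of a universal step is $|T_j|$, and that of an existential step is $1$. Let $M$ bound the cardinalities of all $T_i$ and the lengths of their members. Initially $M=2^{2\ell}$ suffices, and after a step of cost $\tau\le M$ the bound $M^{3\tau}$ suffices.

\smallskip\noindent\underline{Claim I:} A universal step in $G_j$ costs at most $\tw{|G_j|+1}\ell$.

\noindent\underline{Proof:} The $0$-type of an assignment is the set of atoms it satisfies. Its $(k+1)$-type is the set of $k$-types obtained by varying the $(k+1)$-st processed variable of $G_j$. There are at most $\tw{k+1}\ell$ many $k$-types. After $k$ variables of $G_j$ have been processed, the $k$-type determines the truth value of each member of $T_j$, independently of the structure. So there are at most $\tw{k+2}\ell$ inequivalent members, and $k<|G_j|$.\hfill$\Diamond$

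\smallskip
Put $c:=2\ell\cdot3^q$, $M_0:=1$, and $M_{h+1}:=2^{cM_h^q}$. The \emph{rank} of a step is the least $h$ with $\tau\le M_h$. As long as all steps have rank at most $h$, we have $M\le M_{h+1}$, so the next step has rank at most $h+1$. Hence, if $H$ is the maximal rank, each of the ranks $1,\dots,H$ occurs.

A step of rank $h\ge2$ costs more than $M_{h-1}\ge\tw{h-1}\ell$. By Claim~I its group has at least $h-1$ variables. Each group is responsible for at most $r$ universal steps. Therefore $\sum_{h=2}^H(h-1)\le rq$, and so $H\le\fl{\sqrt{2rq}}+1$.

Finally, the numbers $e_h:=cM_h^q$ satisfy $e_{h+1}\le2^{(q+1)e_h}$. By~\eqref{eq:tower} we get $M\le e_{H+1}\le\tw{H+2}{O(\ell)}$. The resulting sentence has length $O(M^2)$.
\end{proof}
If equivalent formulas are not identified, the construction is effective and runs in time $\tw{O(\ell)}1$. This suffices for the \Tower\ upper bounds below.

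Say that $\psi$ \emph{defines $\varphi$ with auxiliary predicates} if $\psi$ may contain additional unary predicates, and the models of $\varphi$ are exactly the reducts of the models of $\psi$.

\begin{lemma}\label{lem:sigma}
If a sentence $\psi=\exists\bar z\forall\bar x\exists\bar u.\,\eta$ of length $\ell$ with quantifier-free $\eta$ defines $\varphi$ with auxiliary predicates, then $\fool(\varphi)\le\tw3{2\ell}$.
\end{lemma}
\begin{proof}
Given a fooling family, fix for each $i$ an expansion of $\cM_{ii}$ and values for $\bar z$ that witness $\psi$. Let $\zeta_i$ be the part of this assignment with values in $\cA_i$. The \emph{type} of a partial assignment consists of its domain and of the atoms of $\eta$ over this domain that it satisfies. For a partial assignment $\alpha$ of $\bar x$ into $\cA_i$, let $\mathrm{ext}(\alpha)$ be the set of types of all $\zeta_i\cup\alpha\cup\alpha'$, where $\alpha'$ is a partial assignment of $\bar u$ into $\cA_i$. The \emph{record} of $i$ is the set of all sets $\mathrm{ext}(\alpha)$. There are at most $2^{2\ell}$ types, and hence at most $\tw3{2\ell}$ records.

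Suppose $i\ne j$ have the same record. Expand both sides of $\cM_{ji}$ as before, and assign $\bar z$ as in $\cM_{ii}$, but with $\zeta_j$ in place of $\zeta_i$. Given values for $\bar x$, replace their $\cA_j$-part with an assignment into $\cA_i$ that has the same set $\mathrm{ext}$. Choose witnesses $\bar u$ in $\cM_{ii}$, and transfer their $\cA_i$-part back to $\cA_j$, preserving the type. Atoms with arguments on both sides are false in both structures, and all other atoms keep their values. Thus $\cM_{ji}\models\varphi$. By symmetry $\cM_{ij}\models\varphi$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:saf}
$\sqrt{2q}-7\le h_{\mathrm{SAF}}(q)\le\sqrt{2q}+3$. The same bounds hold if equality is admitted in SAF and AF. The lower bound holds even for translations into $\exists^*\forall^*\exists^*$ sentences.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:grouped}, and then Lemma~\ref{lem:flag} to the subformulas $\forall x.\,\varepsilon_i$. We obtain $\exists\bar z\bar w\,\forall x.\,\chi(\bar f)\wedge\bigwedge_i(f_i\to\varepsilon_i)$, whose prenex form is in AF.

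For the lower bound let $n:=\fl{\sqrt{2q}}-5$, which we may assume to be positive. By~\eqref{eq:count}, $\varphi^1_{n,m}$ has at most $q$ quantifiers. By Lemmas~\ref{lem:fool} and~\ref{lem:sigma}, every translation has length at least $\frac12\tw{n-1}m$.
\end{proof}

\subsection{Complexity of SAF without Equality}

Despite this gap, satisfiability for SAF is elementary. We use a satisfiability game in the spirit of~\cite{FKM}. The profiles in the proof resemble the fingerprints of~\cite{V17b}.

\begin{theorem}\label{thm:safsat}
Satisfiability for SAF is 2-\NEXP-complete.
\end{theorem}
\begin{proof}[Proof of the upper bound]
Let $\varphi\in\mathrm{SAF}$ have length $\ell$, and let $U$ be the set of its existential variables outside $Y$. For a structure $\cB$ and a nonempty set $K$ of its elements, we define a game $\Gamma(\cB,K)$. Players $\forall$ and $\exists$ choose values in $\cB$ in prefix order, and variables from $Y$ must receive values in $K$. A variable is \emph{loose} if it lies in $U$, or if it is universal and its value lies outside $K$. An atom is \emph{open} if it contains two distinct loose variables. Its last variable in prefix order then lies in $U$.

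When moving for $u\in U$, Player $\exists$ also \emph{declares} the truth values of the open atoms whose last variable is $u$. She must give equal values to atoms that become identical when their non-loose variables are replaced with their values. All other atoms are evaluated in $\cB$. She wins if the matrix of $\varphi$ comes out true.

\smallskip\noindent\underline{Claim I:} If $\exists$ has a winning strategy in some $\Gamma(\cB,K)$, then $\varphi$ is satisfiable.

\noindent\underline{Proof:} Generate a domain from $K$ in stages. For each assignment $p$ of existing elements to the variables preceding some $u\in U$, add a new element $[p]$. It is younger than all values of $p$. Define a map $\pi$ into $\cB$ that is the identity on $K$. Let $\pi([p])$ be the strategy's move for $u$ after $\forall$ has played the $\pi$-images of the universal values in $p$.

On the new domain, $\exists$ maintains a shadow play of $\Gamma(\cB,K)$ against the $\pi$-images of her opponent's moves. She copies its $Y$-moves, and for $u\in U$ she plays $[p]$, where $p$ is the current assignment. Every such play has the following property.
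\begin{itemize}
\item[($*$)] The value of a loose variable is a new element. It differs from the values of all other variables and parameters of its group.
\end{itemize}
Whenever a shadow play declares an atom, we give the declared value to the instance of this atom in the real play. All other tuples behave like their $\pi$-images in $\cB$.

This is well defined. The youngest entry of a declared instance is $[p]$, so the instance determines the move at which it was declared. If two atoms declared at this move have the same instance, then by ($*$) they have the same loose variables in the same positions. Their remaining arguments have equal shadow values. So they were declared alike.

Moreover, the instance of a non-open atom in a play is never a declared one. If the atom has no variable from $U$, its instance contains at most one new element, whereas declared instances contain at least two. If it contains $u\in U$, its youngest entry is the value of $u$. A declaration would then stem from this very move, and by ($*$) the second loose variable of the declared atom would occur in our atom too. Hence all atoms have the same values as in the shadow play, and we have built a model.\hfill$\Diamond$

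\smallskip\noindent\underline{Claim II:} If $\cA\models\varphi$, then $\exists$ wins $\Gamma(\cB,K)$ for some $K$ and some $\cB$ of size $2^{2^{O(\ell)}}$.

\noindent\underline{Proof:} Let $A$ be the domain of $\cA$. Player $\exists$ wins $\Gamma(\cA,A)$ by declaring truthfully. Fix such a strategy. The \emph{profile} of a move $x\mapsto a$ of $\forall$ comprises
\begin{itemize}
\item the set of parameters of the group of $x$ that have the value $a$,
\item the truth values of the atoms that contain $x$ and no variable from $U$, and
\item for each $u\in U$ in this group, the set of truth-value vectors taken, as $u$ varies, by the atoms whose only variable from $U$ is $u$.
\end{itemize}
There are $2^{2^{O(\ell)}}$ profiles. Let $\exists$ simulate a play of her strategy in which every move of $\forall$ is replaced with a representative of its profile, chosen depending only on the profile and the simulated position. She copies the $Y$-moves and the declarations, and for $u\in U$ she picks an element that produces the same vector as the simulated move. The first item makes the declarations legal, and the other two ensure that she wins. The simulated play depends only on the sequence of profiles. Hence her $Y$-moves stay within a nonempty set $K$ of size $2^{2^{O(\ell)}}$.

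The same strategy wins $\Gamma(\cA,K)$ if the additional open atoms are declared truthfully. This is legal, since making a variable loose only removes identifications of atoms.

Let $\cB$ be the substructure induced by $K$ and the following elements. For each $u\in U$, each assignment of values from $K$ to the variables outside $U$, and each vector that some value of $u$ then produces, take one such value. This adds at most $\ell|K|^\ell2^\ell$ elements. In a non-open atom containing $u$, all other variables have values in $K$. So whenever the strategy proposes a value $b$ for $u$, some $b'$ in $\cB$ gives the same truth values to these atoms. Player $\exists$ plays $b'$ and continues as if she had played $b$.\hfill$\Diamond$

\smallskip
An algorithm guesses $\cB$ and $K$ and evaluates the game tree. All three have doubly exponential size.
\end{proof}

\begin{proof}[Proof of the lower bound]
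Take $m$ and $\theta$ from Lemma~\ref{lem:promise} with $n=1$ and $\theta$ in negation normal form. We use binary predicates $E_1,E_2$, and a unary $\hat R$ for each predicate $R$ of $\theta$. The \emph{$i$-th row} of an element is the set of its $E_i$-successors. Define
\begin{align*}
\Good(y)&:=\forall zz'.\,\Bit(z,z')\to{\textstyle\bigwedge_i}\bigl(E_i(y,z)\leftrightarrow E_i(y,z')\bigr),\\
\mathrm{Copy}(y,x)&:=\forall z\exists u.\,\Bit(z,u)\wedge\bigl(E_1(y,z)\leftrightarrow E_1(x,u)\bigr),\\
\mathrm{Cons}&:=\forall xx'\exists uu'.\,{\textstyle\bigwedge_R}\bigl(\hat R(x)\leftrightarrow\hat R(x')\bigr)\vee\Bigl(\Bit(u,u')\wedge\neg{\textstyle\bigwedge_i}\bigl(E_i(x,u)\leftrightarrow E_i(x',u')\bigr)\Bigr).
\end{align*}
Let $*$ commute with $\wedge$ and $\vee$, and put
\begin{align*}
(\pm R(y_1,y_2))^*&:=\exists y.\,\Good(y)\wedge\pm\hat R(y)\wedge\forall z.\,{\textstyle\bigwedge_i}\bigl(E_i(y,z)\leftrightarrow E_1(y_i,z)\bigr),\\
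(\exists y.\,\chi)^*&:=\exists y.\,\Good(y)\wedge\chi^*,\\
(\forall y.\,\chi)^*&:=\forall x\exists y.\,\Good(y)\wedge\mathrm{Copy}(y,x)\wedge\chi^*,
\end{align*}
where $\pm$ stands for an optional negation. The sentence $\mathrm{Cons}\wedge(\exists y.\,\Good(y))\wedge\theta^*$ belongs to SAF. Indeed, the variables $y$ form $Y$, every universal variable starts a group of its own, and $u,u'$ join the groups of $x,x'$.

Suppose $\theta$ has a model on $F_1$. Take the domain $F_1\times F_1$ and a surjection $p$ from it onto $F_0$. Let $P_t(e)$ hold if $t\in p(e)$, let $E_i((S_1,S_2),e)$ hold if $p(e)\in S_i$, and interpret $\hat R$ as $R$. All elements are good and $\mathrm{Cons}$ holds. By induction, $\chi^*$ holds at a tuple whenever $\chi$ holds at its first components. So we have a model.

Conversely, take any model of our sentence. By $\mathrm{Cons}$, good elements with the same two rows agree on every $\hat R$. Define a structure on the first rows of good elements, in which $R(\rho_1,\rho_2)$ holds if some good element of $\hat R$ has the rows $\rho_1,\rho_2$. By induction, if $\chi^*$ holds at good elements, then $\chi$ holds at their first rows. For $\forall$ we instantiate $x$ with a good element, so that $\mathrm{Copy}(y,x)$ forces $y$ to have the same first row. Hence $\theta$ is satisfiable.
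\end{proof}

Fiuk, Kiero\'nski, and Michielini~\cite{FKM} prove that $\overline{\mathrm K}$ is \NEXP-complete, and they infer the same for SAF, which they call the Generalised Ackermann class. Theorem~\ref{thm:safsat} does not conflict with their result on $\overline{\mathrm K}$. The inclusion of SAF in Maslov's class proved in~\cite{V19} refers to a more liberal definition than theirs. Theirs excludes atoms such as $E_i(y,z)$ under $\forall x\exists y\forall z$, on which our reduction depends.

\subsection{Complexity of SAF with Equality}

\begin{theorem}\label{thm:safeq}
Satisfiability for SAF with equality is \Tower-complete.
\end{theorem}
\begin{proof}
The upper bound follows from the effective translation. For hardness take $n,m,\theta$ from Lemma~\ref{lem:promise}, with $\theta$ in negation normal form. Let $\Diff_0(z,y):=\neg\Bit(z,y)$, and for $k>0$ let $\Diff_k(z,y):=\exists u.\,L_{k-1}(u)\wedge\neg(E(z,u)\leftrightarrow E(y,u))$. Put
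\[
\Ext_k:=\forall x\Bigl(L_k(x)\to\exists y\Bigl(L_k(y)\wedge\Eq^1_k(y,x)\wedge\forall z\bigl(L_k(z)\to z\approx y\vee\Diff_k(z,y)\bigr)\Bigr)\Bigr).
\]
Obtain $\theta'$ from $\theta$ by relativizing existential quantifiers to $L_n$ and replacing each $\forall y.\,\chi$ with
$\forall x(L_n(x)\to\exists y(L_n(y)\wedge\Eq^1_n(y,x)\wedge\chi))$.
Let $\Theta:=\theta'\wedge(\exists y.\,L_n(y))\wedge\bigwedge_{k\le n}\Ext_k$. This sentence is $1$-grouped: the variables $y$ and their chains form $Y$, the other chains are groups, and each $z$ forms a group together with its $u$. If $\theta$ has a model on $F_n$, then adding its relations to $\cH$ gives a model of $\Theta$.

\smallskip\noindent\underline{Claim I:} In a model of $\Theta$, elements $a_1,\dots,a_s$ of $L_k$ that satisfy some $\Eq^1_{n',k}$ are all equal.

\noindent\underline{Proof:} We use induction on $k$. First, no two of them satisfy $\Diff_k$. For $k=0$ this is immediate. For $k>0$, instantiate the leading universal quantifier with any $b$ in $L_{k-1}$. By the induction hypothesis all witnesses $w_i$ equal $b$, so the atoms $E(a_i,b)$ agree.

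Now apply $\Ext_k$ with $x=a_1$. By the same argument its witness $y$ satisfies $\neg\Diff_k(a_1,y)$. Since $\neg\Diff_k$ is transitive, $\neg\Diff_k(a_i,y)$ holds for every $i$. The last conjunct of $\Ext_k$ gives $a_i=y$.\hfill$\Diamond$

\smallskip
Thus in $\theta'$ each $y$ that replaces a universal variable must equal $x$. So $L_n$ carries a model of $\theta$.
\end{proof}

\section{The Separated G\"odel--Kalm\'ar--Sch\"utte Fragment (SGKS)}\label{sec:gks}

GKS consists of the equality-free $\exists^*\forall\forall\exists^*$ sentences, and SGKS was given in Definition~\ref{def:grouped}. Theorem~6.6 of~\cite{V19} asserts that both have the same expressive power. Its proof passes from nested formulas such as $\forall x((\forall x'.\,\alpha)\vee(\forall x'.\,\beta))$ to a special form with blocks $\forall xx'$. This step is not always possible.

\begin{proposition}\label{prop:counter}
The SGKS sentence
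$\forall x\exists y\forall x'.\,(C(y)\to\neg P(x,x'))\wedge(\neg C(y)\to\neg Q(x,x'))$
is not equivalent to any $\exists^*\forall\forall\exists^*$ sentence.
\end{proposition}
\begin{proof}
If $C$ is neither empty nor full, the sentence says that no element has both a $P$-successor and a $Q$-successor. A \emph{$P$-star} consists of a center and countably infinitely many $P$-predecessors of it, and $Q$-stars are analogous. Let $\cA$ be the disjoint union of countably infinitely many stars of each kind and one isolated element, the only one in $C$. Then $\cA$ is a model.

Suppose $\exists\bar z\forall xx'\exists\bar u.\,\eta$ is equivalent to our sentence, and fix witnesses for $\bar z$ in $\cA$. Choose a $P$-star $S$ with center $b$ and a $Q$-star $S'$ with center $c$ that avoid them. Obtain $\cB$ by adding an element $a$ with $P(a,b)$ and $Q(a,c)$. Then $\cB$ is not a model.

Deleting any one of the disjoint sets $\{a\}$, $S$, $S'$ from $\cB$ leaves a structure that is isomorphic to $\cA$ by a map fixing the witnesses. Any two elements of $\cB$ lie together in one of these three substructures, which supplies values for $\bar u$. So $\cB\models\exists\bar z\forall xx'\exists\bar u.\,\eta$, a contradiction.
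\end{proof}

For SGKS we therefore let a translation be any GKS sentence that defines the given one with auxiliary unary predicates. The next theorem restores the proof in~\cite{V19} of decidability and of the finite model property.

\begin{theorem}
$2\sqrt q-7\le h_{\mathrm{SGKS}}(q)\le2\sqrt q+3$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:grouped} with $r=2$. Replace each occurrence of $\forall x'.\,\varepsilon'$ with $R(x)$ for a fresh predicate $R$, and conjoin $\forall xx'(R(x)\to\varepsilon')$ within the scope of $\exists\bar z$. All occurrences are positive, so the result defines the original sentence. Continue as in Theorem~\ref{thm:saf}, and merge the universal quantifiers of the conjuncts.

For the lower bound take $\varphi^2_{n,m}$ with $n:=\fl{2\sqrt q}-5$, and use \eqref{eq:count} and Lemmas~\ref{lem:fool} and~\ref{lem:sigma}.
\end{proof}

Since SAF is contained in SGKS, Theorem~\ref{thm:saf} shows that the gap is also non-elementary for those SGKS sentences that do have a GKS equivalent.

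\begin{theorem}
Satisfiability for SGKS is \Tower-complete.
\end{theorem}
\begin{proof}
The upper bound follows from the effective translation. For hardness, take $\Theta$ from Theorem~\ref{thm:safeq}. Let $\iota(z,y,z')$ be the conjunction of $P(z)\leftrightarrow P(y)$, $R(z,z')\leftrightarrow R(y,z')$, and $R(z',z)\leftrightarrow R(z',y)$ over all unary $P$ and binary $R$ in $\Theta$, excluding $\approx$. In each $\Ext_k$, replace $\forall z$ with $\forall zz'$ and $z\approx y$ with $\iota(z,y,z')$. The result $\Theta'$ is in SGKS, with $z'$ in the group of $z$. Up to equivalence, we have replaced $z\approx y$ with $\forall z'.\,\iota$.

Equality occurs only positively in $\Theta$, so $\Theta\models\Theta'$. Conversely, $\forall z'.\,\iota$ defines a congruence in every structure. The quotient satisfies the same equality-free sentences, and in it this congruence is equality. So the quotient of a model of $\Theta'$ satisfies $\Theta$.
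\end{proof}

\section{Separateness and Guarded Quantification}\label{sec:gf}

A \emph{loose guard} $\gamma(\bar u,\bar v)$ is a conjunction of atoms in which each $u\in\bar u$ shares an atom with each variable of $\bar u\cup\bar v$. LGF is generated from atoms by Boolean connectives and the quantifications $\exists\bar u(\gamma\wedge\chi)$ and $\forall\bar u(\gamma\to\chi)$, where the free variables of $\chi$ lie in $\bar u\cup\bar v$. SLGF allows further free variables $\bar z$, provided that no atom or guard in $\chi$ meets both $\bar u$ and $\bar z$. GF and SGF are the versions with atomic guards. For $2n$ quantifiers, \cite{V19} gives an $(n-1)$-fold exponential lower bound. The true height is $n$.

\begin{theorem}\label{thm:gf}
$h_{\mathrm{SGF}}(q)=h_{\mathrm{SLGF}}(q)=\fl{q/2}$.
\end{theorem}
\begin{proof}
Push negations inwards and apply Section~\ref{sec:shift} with $d=0$. Inductively, all basic formulas are in LGF, and each nonempty $V(b)$ is contained in the variables of one atom or guard of the current subformula. Indeed, an inner $V(b)$ meets $\bar u$ and hence avoids $\bar z$. So the new basic formulas are guarded by $\gamma$, and their variable set is $\bar v$. In (S3) the tuple $\bar z$ is empty. No new guards arise, so SGF is mapped into GF. Lemma~\ref{lem:shift} gives the upper bound.

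We claim that $\fool(\psi)\le4^\ell$ for every $\psi\in\mathrm{LGF}$ of length $\ell$. Express $\forall$ through $\exists$ and negation. A tuple that satisfies a guard lies on one side of a disjoint union. For every closed quantification in $\psi$ and each side of $\cM_{ii}$, record whether that side contains a witness.

Suppose $i\ne j$ have the same record. We show by induction that a subformula evaluated at elements of $\cA_i$ has the same value in $\cM_{ij}$ as in $\cM_{ii}$, and likewise for $\cB_j$ and $\cM_{jj}$. For a quantification with free variables, all witnesses lie on the same side as their values. For a closed one, the induction hypothesis and the records show that $\cM_{ij}$, $\cM_{ii}$, and $\cM_{jj}$ have witnesses on the same sides. Thus $\cM_{ij}\models\psi$, and symmetrically $\cM_{ji}\models\psi$. This contradiction proves the claim.

For $n:=\fl{q/2}-1$, Lemma~\ref{lem:fool} now shows that every LGF equivalent of the SGF sentence $\varphi^\infty_{n,m}$ has length at least $\frac12\tw{n+1}m$.
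\end{proof}

\begin{theorem}\label{thm:gfsat}
Satisfiability for SGF and for SLGF is \Tower-complete.
\end{theorem}
\begin{proof}
The translation gives the upper bound. Take $n,m,\theta$ from Lemma~\ref{lem:promise}. Obtain $\theta^\flat$ by relativizing all quantifiers to $L_n$, conjoining $\exists v.\,L_n(v)$, and replacing each atom $R(v_1,v_2)$ with
\[
\exists e\Bigl(\hat R(e)\wedge\bigwedge_{i=1,2}\exists e_i\bigl(S_i(e,e_i)\wedge\Eq^\infty_n(e_i,v_i)\bigr)\Bigr).
\]
The variables of $\theta^\flat$ form a forest. Roots have unary guards, and every other variable has a binary guard that links it to its parent. Two distinct variables share an atom only if one is the parent of the other. Hence $\theta^\flat\in\mathrm{SGF}$.

In any model of $\theta^\flat$, the displayed formulas define a model of $\theta$ on $L_n$. Conversely, given a model of $\theta$ on $F_n$, add the set $F_n\times F_n$ to $\cH$. Interpret $S_1,S_2$ as the projections and $\hat R$ as $R$. By Lemma~\ref{lem:eq} this is a model of $\theta^\flat$.
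\end{proof}

\section{Separateness and Guarded Negation}\label{sec:gn}

GNFO~\cite{BCS} is generated from atoms by $\wedge$, $\vee$, $\exists$, and guarded negations $A\wedge\neg\chi$, where the atom $A$ contains all free variables of $\chi$. SGNFO also allows $A_1\wedge\dots\wedge A_k\wedge\neg\chi$, provided that the variables of $\chi$ can be partitioned into sets $W_1,\dots,W_k$ that are pairwise separated in $\chi$, with the free variables from $W_i$ occurring in $A_i$.

\begin{theorem}
$\fl{q/2}-1\le h_{\mathrm{SGNFO}}(q)\le\fl{(q-1)/2}$. Satisfiability for SGNFO is \Tower-complete.
\end{theorem}
\begin{proof}
Apply Section~\ref{sec:shift} with $d=1$. Join two variables if they share an atom of the current subformula. We maintain that basic formulas are in GNFO and that each $V(b)$ lies in one connected component of this graph. Rules (S1)--(S4) preserve this.

We add a rule for $A_1\wedge\dots\wedge A_k\wedge\neg\chi$. By the invariant, each batch $b$ of $\chi$ has $V(b)\subseteq\vars(A_i)$ for some $i$. Replace each member $\beta$ with $A_i\wedge\neg\beta$, set $V(b):=\vars(A_i)$, and keep the level and the charges. Dualize the connectives and constants of the combination $\chi^\sharp$, and conjoin the $A_i$ as batches of level $0$. This preserves equivalence, the invariant, and the sizes of batches. It multiplies the length by $O(\ell)$. So the proof of Lemma~\ref{lem:shift} still applies, and both upper bounds follow.

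To write $\Eq^\infty_n$ in SGNFO, replace each $\forall w_2(D(v_2,w_2)\to\rho)$ with
\[
v_1\approx v_1\wedge v_2\approx v_2\wedge\neg\exists w_2\bigl(v_1\approx v_1\wedge D(v_2,w_2)\wedge\neg\rho\bigr).
\]
Guard $\neg E(v_i,w_i)$ with $D(v_i,w_i)$, and $\neg P_t(v)$ with $v\approx v$. In $\theta^\flat$, express the remaining universal quantifiers through $\exists$ and negation. The free variables of each remaining negation are roots of distinct trees, so equations $v\approx v$ can guard it. A closed negation is guarded with the help of a dummy variable. This proves \Tower-hardness.

\smallskip\noindent\underline{Claim I:} $\fool(\psi)\le\tw2{2\ell+1}$ for every $\psi\in\mathrm{GNFO}$ of length $\ell$.

\noindent\underline{Proof:} Call the atoms and guarded negations of $\psi$ \emph{units}. A unit is false if its free variables take values on both sides of a disjoint union. The \emph{type} of a partial assignment consists of its domain and of the units with free variables in this domain that it satisfies. For each side of $\cM_{ii}$, record the set of types of assignments into that side. There are at most $\tw2{2\ell+1}$ records.

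Suppose $i\ne j$ have the same record. We show by induction that a unit evaluated at elements of $\cA_i$ has the same value in $\cM_{ij}$ as in $\cM_{ii}$, and likewise for $\cB_j$ and $\cM_{jj}$. The formula under a negation is equivalent to $\exists\bar u.\,\eta$ for a $\wedge$-$\vee$-combination $\eta$ of smaller units. Let its free variables have values in $\cA_i$. The part of a witness that lies in $\cB_j$ can be exchanged for an assignment into $\cB_i$ of the same type, and vice versa. By the induction hypothesis this preserves all units of $\eta$. The other side is symmetric. The same argument applies to $\psi$ itself. So $\psi$ holds in $\cM_{ij}$ and in $\cM_{ji}$, a contradiction.\hfill$\Diamond$

\smallskip
Let $n:=\fl{q/2}-1$. The SGNFO sentence $\exists x(C(x)\wedge\neg\exists y(C'(y)\wedge\Eq^\infty_n(y,x)))$ has at most $q$ quantifiers. If $\psi$ is a translation of it, then $\exists z(z\approx z\wedge\neg\psi)$ is a GNFO equivalent of $\varphi^\infty_{n,m}$. By Claim~I and Lemma~\ref{lem:fool}, $\len(\psi)=\Omega(\tw nm)$.
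\end{proof}

\section{Separateness and Two-Variable Logic}\label{sec:two}

FO$^2$ consists of the sentences with two variable names, which may be requantified. An SFO$^2$ sentence may use any number of disjoint pairs of names, provided that the pairs are pairwise separated. For the lower bound we fix witnesses and change an unused edge, as in the small-model construction of~\cite{GKV}.

\begin{theorem}
$h_{\mathrm{SFO}^2}(q)=\fl{(q-1)/2}$. Satisfiability for SFO$^2$ is \Tower-complete.
\end{theorem}
\begin{proof}
Apply Section~\ref{sec:shift} with $d=1$ to the negation normal form. We maintain that $V(b)$ and the members of $b$ use names from a single pair. In (S4) all inner batches use the pair of the quantified variable. In (S3) the result has at most one free variable, and each of its subformulas has at most two. So its bound variables can be renamed to fit a single pair. Lemma~\ref{lem:shift} gives both upper bounds.

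In the sentence $\theta^\flat$ from Theorem~\ref{thm:gfsat}, give each tree its own pair of names and let them alternate with depth. No variable is captured, because the only free variable of a quantification from its own tree is the parent. This proves \Tower-hardness.

Let $n:=\fl{(q-3)/2}$. After the same renaming, the sentence
\[
\mu:=\forall x\Bigl(C(x)\to\forall y\bigl(C'(y)\to\exists x'(R(x,x')\wedge\Eq^\infty_n(x',y))\bigr)\Bigr)
\]
is in SFO$^2$. It has $2n+3\le q$ quantifiers. In $\cH$, replace each $S\in F_n$ with two \emph{twins} $S^0,S^1$, and let $C'$ be the set of all twins. For every $f\colon F_n\to\{0,1\}$, add infinitely many elements of $C$ whose $R$-successors are exactly the twins $S^{f(S)}$. The result is a model of $\mu$, and the twins of each pair are exchanged by some automorphism.

Suppose $\psi\in\mathrm{FO}^2$ is equivalent to $\mu$ and has fewer than $|F_n|$ quantifiers. Express $\forall$ through $\exists$. For each subformula $\exists v.\,\chi$ and each value $a$ of the other variable that makes it true, fix a witness and call it a \emph{witness of $a$}. Choose an element $c$ of $C$ that is not a witness of any twin. Choose an $R$-successor $b$ of $c$ that is not a witness of $c$, and let $b'$ be its twin. Removing $(c,b)$ from $R$ falsifies $\mu$.

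However, by induction no subformula $\exists v.\,\chi$ changes its truth value at any element. The formula $\chi$ is a Boolean combination of atoms and of smaller quantified formulas, each with at most one free variable. So it can change only at $(c,b)$ and $(b,c)$, where it takes its former values at $(c,b')$ and $(b',c)$. All fixed witnesses survive. If $b$ now serves for $c$, then $b'$ did so before. If $c$ now serves for $b$, then the subformula was true at $b'$, and by the automorphism also at $b$. Thus $\psi$ remains true, a contradiction. So every translation of $\mu$ has length at least $|F_n|=\tw{n+1}m$.
\end{proof}

\section{Separateness and Fluted Formulas}\label{sec:fl}

Fix disjoint sequences $x^i_1,x^i_2,\dots$ of variables, one for each $i\ge1$. The set $\FL^k_i$ contains the atoms $P(x^i_l,x^i_{l+1},\dots,x^i_k)$ and the formulas $Qx^i_{k+1}.\,\chi$ with $\chi\in\FL^{k+1}_i$, and it is closed under Boolean connectives. The fluted fragment FL is $\FL^0_1$. SFL consists of the equality-free sentences in which every atom has the form $P(x^i_l,x^i_{l+1},\dots,x^i_k)$ and has its variables bound in this order, from the outside in.

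\begin{theorem}
$h_{\mathrm{SFL}}(q)=\fl{q/2}$.
\end{theorem}
\begin{proof}
A sentence $Qx^i_k.\,\chi$ in $\FL^{k-1}_i$ can be moved into any $\FL^{k'}_{i'}$ by shifting indices. Apply Section~\ref{sec:shift} with $d=0$ to the negation normal form. We maintain that each batch is of one of two kinds. Either $V(b)$ is empty and its members are such sentences. Or $V(b)=\{x^i_l,\dots,x^i_k\}$ is the set of still unbound variables of some atom occurrence, and the members lie in $\FL^k_i$.

Consider $Qx^i_k.\,\chi$. If $x^i_k$ is still unbound in an atom of $\chi$, then all later variables of this atom are already bound. So every inner $V(b)$ is an interval ending in $x^i_k$, and the union of these intervals is the longest of them. Hence (S4) creates members of $\FL^{k-1}_i$ and preserves the invariant. In (S3) the batches that do not contain $x^i_k$ consist of sentences, which we move into $\FL^k_i$. Lemma~\ref{lem:shift} gives the upper bound.

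The sentence $\varphi^\infty_{n,m}$ is in SFL, with one sequence for each chain. As in Theorem~\ref{thm:gf}, it remains to show that $\fool(\psi)\le4^\ell$ for every $\psi\in\mathrm{FL}$ of length $\ell$ with unary and binary predicates. Express $\forall$ through $\exists$. In a subformula $\exists x_{k+1}.\,\chi$ only $x_k$ can be free. Here $\chi$ is a Boolean combination of atoms $R(x_k,x_{k+1})$ and of formulas in which only $x_{k+1}$ can be free. Obtain $\chi^\bot$ by replacing the former with $\bot$. For each such subformula and each side of $\cM_{ii}$, record whether some element of that side satisfies $\chi^\bot$.

If $i$ and $j$ have the same record, the induction from Theorem~\ref{thm:gf} goes through. Witnesses on the side of $x_k$ are covered by the induction hypothesis. Witnesses on the other side, or on either side if $k=0$, are exactly the elements that satisfy $\chi^\bot$, and their existence is recorded. So distinct members of a fooling family have distinct records.
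\end{proof}

\section{Conclusion}

Separateness yields a non-elementary gain in succinctness for each of the nine fragments. The constants in our upper bounds do not depend on $q$, and the lower bounds on length also hold for $m=1$. In terms of length alone, translating sentences of length at most $\ell$ therefore costs $\tw{\Theta(\sqrt\ell)}1$ in the worst case for SAF and SGKS, and $\tw{\Theta(\ell)}1$ for the other seven fragments. SAF without equality is the only one of the nine whose satisfiability problem is elementary.

We have not determined the additive constants in the heights for SAF and SGKS, nor which of two consecutive values is the height for SGNFO when $q$ is odd. Proposition~\ref{prop:counter} also raises the question whether one can decide if a given SGKS sentence has a GKS equivalent.

\end{document}
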